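\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Gnp}{\mathbb G^{(k)}(n,p)}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\bi}{\mathbf i}

\begin{document}
\title{Thresholds for Hamiltonicity in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $2\le \ell<k$, Han and Zhao proved that a $k$-uniform hypergraph with minimum vertex degree $\alpha\binom n{k-1}$ acquires a Hamiltonian $\ell$-cycle when random edges are added with probability $n^{-(k-\ell)-\epsilon}$, for some small $\epsilon>0$. We find the optimal exponent, and in fact the threshold up to a constant factor, for all $\alpha\le 1/7$ outside an explicit sequence of points at which the threshold jumps. For $k=3$, and for minimum codegree in every uniformity, we find the threshold for all $\alpha$ other than the jump points. In particular, if the minimum codegree is at least $\alpha n$ with $\alpha>1/k$, then any number of random edges tending to infinity creates a tight Hamiltonian cycle with high probability.
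\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hamiltonian cycles and random graphs}
An $n$-vertex graph is Hamiltonian if its minimum degree is at least $n/2$ \cite{Dirac}, while a random graph needs order $n\log n$ edges \cite{Posa}. Bohman, Frieze and Martin \cite{BFM} combined the two settings. They showed that adding $O(n)$ random edges to a graph of minimum degree $\alpha n$ makes it Hamiltonian \emph{a.a.s.}, that is, with probability tending to $1$.

In that theorem $\alpha$ affects only a constant factor. For other spanning subgraphs it affects the exponent. Han, Morris and Treglown \cite{HMT} found that the threshold for clique factors jumps as $\alpha$ varies, and B\"ottcher, Parczyk, Sgueglia and Skokan \cite{BPSS} found infinitely many jumps for the square of a Hamiltonian cycle. We obtain results of this kind for Hamiltonian cycles in hypergraphs.

\subsection{Uniform hypergraphs}
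A \emph{$k$-graph} is a hypergraph whose edges have $k$ vertices. Its \emph{minimum $d$-degree} $\delta_d$ is the least number of edges containing a set of $d$ vertices. A sequence $v_1\cdots v_{j(k-\ell)+\ell}$ of distinct vertices is an \emph{$\ell$-path} of length $j$ if $\{v_{i(k-\ell)+1},\dots,v_{i(k-\ell)+k}\}$ is an edge for $0\le i<j$. An \emph{$\ell$-cycle} is defined in the same way from a cyclic sequence of $j(k-\ell)$ vertices. Both are called \emph{tight} when $\ell=k-1$. A $k$-graph with a spanning $\ell$-cycle is \emph{$\ell$-Hamiltonian}. Throughout the paper we write
\[
s:=k-\ell,\qquad t:=\lceil k/s\rceil,\qquad m:=k-d.
\]

For $n\in s\mathbb N$, the minimum codegree $\delta_{k-1}$ that forces $\ell$-Hamiltonicity is asymptotically $n/2$ if $s\mid k$ \cite{RRS08}, and $n/(st)$ otherwise \cite{KMO}. For tight cycles in $3$-graphs, the corresponding vertex degree is asymptotically $\frac59\binom n2$ \cite{RRRSS}. In the binomial random $k$-graph $\Gnp$, the threshold for $\ell\ge2$ is $n^{-s}$ \cite{DF}.

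Krivelevich, Kwan and Sudakov \cite{KKS} extended the theorem of \cite{BFM} to $1$-cycles under a codegree condition. McDowell and Mycroft \cite{MM} discovered that for $\ell\ge2$ a dense host saves a polynomial factor in $p$. Han and Zhao treated all $\ell$ under a vertex degree condition. For $\ell\ge2$ their result is the following.

\begin{thm}[\cite{HZ}]\label{thm:HZ}
Given $2\le\ell<k$ and $\alpha>0$, there is $\epsilon>0$ with the following property. If $H$ is a $k$-graph on $n\in s\mathbb N$ vertices with $\delta_1(H)\ge\alpha\binom n{k-1}$ and $p\ge n^{-s-\epsilon}$, then $H\cup\Gnp$ is a.a.s.\ $\ell$-Hamiltonian.
\end{thm}

Constructions in \cite{HZ,MM} show that $\epsilon$ must tend to $0$ with $\alpha$, but they do not match the values given by the proofs. The results on powers of tight cycles in \cite{BHKM,CHT} have a similar gap. We are not aware of any earlier determination of the exponent for $\ell\ge2$ and a positive $\alpha$ at which random edges are needed. To state ours, let
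\[
q_a:=s(a+t),\quad \alpha_a:=1-(1-1/q_a)^m\quad(a\ge0),\qquad p_a:=n^{-s-(\ell-1)/a}\quad(a\ge1).
\]

\begin{thm}\label{main}
Let $2\le\ell<k$, $1\le d<k$ and $a\ge1$ be integers such that either $k=3$ or
\begin{equation}\label{eq:range}
as\ge m\quad\text{and}\quad q_a\ge 6m-7.
\end{equation}
For every $\alpha>\alpha_a$ there is $C>0$ with the following property. If $H$ is a $k$-graph on $n\in s\mathbb N$ vertices with $\delta_d(H)\ge\alpha\binom nm$ and $p\ge Cp_a$, then $H\cup\Gnp$ is a.a.s.\ $\ell$-Hamiltonian.
\end{thm}

When $d=k-1$ and $s\mid k$, there is a further range between $\alpha_0=1/k$ and $1/2$. Very few random edges are needed there.

\begin{thm}\label{few}
Let $k\ge3$ and $\alpha>1/k$. If $H$ is a $k$-graph on $n$ vertices with $\delta_{k-1}(H)\ge\alpha n$ and $pn^k\to\infty$, then $H\cup\Gnp$ a.a.s.\ has a tight Hamiltonian cycle, and hence a Hamiltonian $\ell$-cycle whenever $s\mid n$.
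\end{thm}

Call $\hat p$ a \emph{threshold} for $(k,\ell,d,\alpha)$ if, among $k$-graphs with $n\in s\mathbb N$ and $\delta_d\ge\alpha\binom nm$, every sequence a.a.s.\ becomes $\ell$-Hamiltonian when $p/\hat p\to\infty$, and some sequence a.a.s.\ does not when $p/\hat p\to0$.

\begin{cor}\label{cor}
Let $k,\ell,d,a$ be as in Theorem~\ref{main}. Then $p_a$ is a threshold whenever $\alpha_a<\alpha<\alpha_{a-1}$. This applies to every $a\ge1$ if $d=k-1$ or $k=3$, and to every $a$ with $\alpha_a<1/7$ if $d=1$. Moreover, $n^{-k}$ is a threshold if $d=k-1$, $s\mid k$ and $1/k<\alpha<1/2$.
\end{cor}

Thus, for $d=1$, $\alpha\le1/7$ and $\alpha_a<\alpha<\alpha_{a-1}$, the supremum of the values of $\epsilon$ allowed in Theorem~\ref{thm:HZ} is exactly $(\ell-1)/a$. For $d=k-1$ and for $k=3$, the intervals in Corollary~\ref{cor} extend up to the degree at which $H$ itself must be $\ell$-Hamiltonian. For example, when $k=3$ and $d=1$ the jumps are at $5/9,7/16,9/25,\dots$, and the thresholds between them are $n^{-2},n^{-3/2},\dots$. We do not determine the threshold at the jump points, or for the finitely many $a$ excluded by \eqref{eq:range} when $k\ge4$.

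\begin{proof}[Proof of Corollary~\ref{cor}]
Condition \eqref{eq:range} is trivial for $m=1$. If $d=1$ and $\alpha_a<1/7$, then $\alpha_a\ge m/(q_a+m)$ gives $q_a>6m$. As $st\le2m$, we also have $as>4m$. It remains to prove the lower bounds.

For $\alpha<\alpha_{a-1}$ we use the construction of \cite{MM} with a more precise count. Choose $x<1/q_{a-1}$ with $1-(1-x)^m>\alpha$, and let $H$ consist of the $k$-sets meeting a set $A$ of size $\lfloor xn\rfloor$. Then $\delta_d(H)\ge\alpha\binom nm$ for large $n$. A Hamiltonian $\ell$-cycle has $n/s$ subpaths of length $a$, and each vertex lies in at most $a+t-1$ of them. So at least $(1-xq_{a-1})n/s$ of them avoid $A$ and consist of random edges. For $p=cp_a$, however, \eqref{eq:upper} below shows that $\Gnp$ a.a.s.\ has at most $2c^an$ such paths. This is too few if $c$ is small.

For $s\mid k$ we use the usual parity construction. Given $i,j\in\{0,1\}$, take $A$ with $||A|-n/2|\le1$ and $|A|\equiv j\pmod 2$, and let $H$ consist of the $k$-sets $e$ with $|e\cap A|\equiv i\pmod2$. Then $\delta_{k-1}(H)\ge n/2-k$. A Hamiltonian $\ell$-cycle of $H$ splits into $n/s$ blocks of size $s$. The parities of their intersections with $A$ have period $t$, and hence period $g=\gcd(t,n/s)$. Therefore $(i,j)$ is congruent to $(0,0)$ or $(t/g,n/(sg))$. Any other pair gives a $k$-graph that is not $\ell$-Hamiltonian, and when $pn^k\to0$ a.a.s.\ no edge is added.
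\end{proof}

Some restriction such as \eqref{eq:range} is necessary. Let $k\ge7$ be odd, $\ell=k-1$, $d=k-2$ and $a=1$, so that $\alpha_1<1/4$. Let $|A|=n/2$ and let $H$ consist of the $k$-sets $e$ with $|e\cap A|\ne(k\pm1)/2$. Then $\delta_d(H)\ge(1/4-o(1))\binom n2$. Along a tight Hamiltonian cycle, $|e\cap A|$ has average $k/2$ and changes by at most $1$ at each step, so two consecutive edges lie outside $H$. For $p=Cp_1$, a.a.s.\ no two random edges share $k-1$ vertices.

\subsection{Proof ideas}
Like \cite{HZ,MM}, we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}. In \cite{HZ,MM}, almost all vertices are covered by long paths of random edges. At $p=Cp_a$ there are only $o(n)$ random paths of length greater than $a$, so each part of the method has to change.
\begin{itemize}
\item The \emph{path cover} alternates $t$ edges of $H$ with $a$ random edges. As in the work of Alon et al.\ \cite{AFHRRS} on matchings, linear programming duality reduces its existence to an inequality for independent random variables. We prove this inequality by a comparison modelled on Frankl's work \cite{Frankl} on the Erd\H os matching conjecture. For $d=k-1$, the underlying tiling problem is of the kind solved by Mycroft \cite{Mycroft}.
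\item \emph{Connectors and absorbers} are first designed in a bounded $k$-graph that inherits the degree condition, and then transferred to $H$ through its blow-ups, in the spirit of Lang \cite{Lang}. Divisibility is handled by lattices, as in \cite{Han,KM}.
\item For Theorem~\ref{few}, all but a bounded number of the leftover vertices are absorbed using edges of $H$ alone.
\end{itemize}
Section~2 contains the facts we need about $\Gnp$, Section~3 the lemmas, and Section~4 the proof of both theorems.

\medskip
\noindent\textbf{Notation.}
We write $[r]=\{1,\dots,r\}$ and $y^+=\max\{y,0\}$, and denote concatenation by juxtaposition. A $k$-graph $F$ has $v_F$ vertices and $e_F$ edges. The \emph{ends} of a path are its first and last $k$ vertices, regarded as ordered edges. For a set $W$, a \emph{$W$-absorber} is an $\ell$-path $P$ disjoint from $W$ such that some $\ell$-path on $V(P)\cup W$ has the same ends as $P$. The notation $\mu\ll\beta$ means that $\mu$ is sufficiently small in terms of $\beta$ and the fixed parameters $k,a,\alpha$. We always take $n$ large. To expose $\Gnp$ in $j$ \emph{rounds} is to use the fact that it contains the union of $j$ independent copies of $\mathbb G^{(k)}(n,p/j)$.

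We use McDiarmid's inequality \cite{McD}: if a function of $j$ independent variables changes by at most $c$ when one variable changes, then it deviates from its mean by at least $y$ with probability at most $2\exp(-2y^2/(jc^2))$.

\section{Subgraphs in random hypergraphs}

Let $G=\Gnp$ have vertex set $V$. A \emph{pattern} is a $k$-graph on $[v]$ that is a vertex-disjoint union of isolated vertices and $\ell$-paths of length at most $a$. A \emph{$\beta$-family} consists of a pattern $F$ on $[v]$, where $v\le1/\beta$, and a set $\cF$ of at least $\beta n^v$ sequences of $v$ distinct vertices. A member of $\cF$ is \emph{present} if it spans a labeled copy of $F$ in $G$.

Let $X$ count the present members. Let $\Phi_F$ be the minimum of $n^{v_{F'}}p^{e_{F'}}$ over the subgraphs $F'\subseteq F$ with an edge, with $\Phi_F=\infty$ if there is none. Let $\Delta$ be the expected number of ordered pairs of present members, possibly equal, whose copies of $F$ share an edge. Summing over the ways in which two sequences can overlap gives $\Delta\le2^vv!\,n^{2v}p^{2e_F}/\Phi_F$; see \cite[Proposition~2.1]{HZ}. Janson's inequality \cite[Theorem~2.14]{JLR} gives $\PP(X\le\EE X/2)\le\exp(-(\EE X)^2/(8\Delta))$, and the variance of $X$ is at most $\Delta$. Hence
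\begin{align}
\PP(X\le\beta n^vp^{e_F}/2)&\le\exp\big(-\beta^2\Phi_F/(2^{v+3}v!)\big),\label{eq:lower}\\
\PP(X\ge2n^vp^{e_F})&\le2^vv!/\Phi_F.\label{eq:upper}
\end{align}
Any $j\ge1$ edges of an $\ell$-path cover at least $\ell+js$ vertices, and $n^{\ell+js}p_a^j\ge n$ for $j\le a$. Thus $\Phi_F\ge Cn$ if $p\ge Cp_a$ and $C\ge1$, and $\Phi_F=\Omega(n)$ if $p=cp_a$ with $c>0$ fixed. If $a=1$ and $pn^k\to\infty$, then $\Phi_F\to\infty$.

The second part of the next lemma is a variant of \cite[Lemma~3.2]{HZ}.

\begin{lemma}\label{lm:random}
Suppose $1/C\ll\mu\ll\beta$ and $p\ge Cp_a$. Let $\cF_1,\dots,\cF_j$ be $\beta$-families.
\begin{enumerate}
\item If $j\le(5/2)^n$, then a.a.s.\ every $\cF_i$ has a present member.
\item If $j\le n^k$, then a.a.s.\ there are at most $\mu n$ pairwise disjoint sequences, each a present member of some $\cF_i$, which include at least $\mu^2n$ present members of every $\cF_i$.
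\end{enumerate}
If no pattern has an edge, then the conclusion of \textup{(2)} does not involve $G$ and holds deterministically.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:lower} is at most $e^{-n}$, which gives (1).

For (2), the members of $\cF_i$ avoiding a given set of at most $\mu n/\beta$ vertices form a $(\beta/2)$-family. By \eqref{eq:lower}, a.a.s.\ each of these at most $2^nn^k$ families has at least $\beta n^vp^{e_F}/4$ present members, where $F$ is its pattern. Let $K$ be the number of patterns that occur, which is bounded in terms of $\beta$. By \eqref{eq:upper}, a.a.s.\ each has at most $2n^vp^{e_F}$ labeled copies in $G$.

Fix such a $G$. For each pattern in turn, draw $\lfloor\mu n/K\rfloor$ of its labeled copies uniformly and independently. Keep a copy if it belongs to some $\cF_i$ with this pattern and avoids all copies kept so far. Whatever happened earlier, a draw for the pattern of $\cF_i$ gives a kept member of $\cF_i$ with probability at least $\beta/8$. By Chernoff's bound, with probability $1-o(1)$ we keep at least $\beta\mu n/(20K)\ge\mu^2n$ members of every $\cF_i$.
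\end{proof}

\section{Lemmas}

In this section $H$ is a $k$-graph on an $n$-set $V$ with $\delta_d(H)\ge\alpha\binom nm$, and $G=\Gnp$. We treat two settings together:
\begin{itemize}
\item[(A)] $k,\ell,d,a,\alpha$ are as in Theorem~\ref{main}, and $p\ge Cp_a$;
\item[(B)] $\ell=d=k-1\ge2$, $a=1$, $\alpha>1/k$, and $pn^k\to\infty$.
\end{itemize}
In both settings $\alpha>\alpha_a$. Also \eqref{eq:range} holds unless $(k,\ell,d,a)=(3,2,1,1)$, which we call the \emph{exceptional case}.

We use a version of the shaving in \cite{HZ}. Let $H_\eta$ be the largest spanning subgraph of $H$ in which every $(k-1)$-set has degree $0$ or at least $\eta n$. It exists because this property is preserved by unions. Repeatedly deleting all edges at a $(k-1)$-set of smaller positive degree shows that $H_\eta$ misses at most $\eta n^k$ edges of $H$.

Let $\cU\subseteq V^r$ and let $\omega=\omega_1\cdots\omega_v$ be a word with letters in $[r]$. A \emph{lift} of $\omega$ with respect to $\cU$ is a sequence $z_1\cdots z_v$ of distinct vertices such that, for every set $I$ of positions carrying distinct letters, some $u\in\cU$ satisfies $z_i=u_{\omega_i}$ for all $i\in I$. A sequence $u\in V^r$ of distinct vertices \emph{induces} the $k$-graph on $[r]$ whose edges are the sets $f$ with $\{u_j:j\in f\}\in E(H)$. We call a $k$-graph $R$ on $[r]$, where $r\ge k^2$, \emph{dense} if $\delta_d(R)\ge\alpha_a\binom rm$.

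\begin{lemma}\label{lm:lift}
Let $\theta>0$.
\begin{enumerate}
\item If $\cU\subseteq V^r$ and $|\cU|\ge\theta n^r$, then every word of fixed length $v$ has at least $(\theta^{v^r}-o(1))n^v$ lifts.
\item If $1/r\ll\theta$, then every set of at least $\theta n^r$ sequences in $V^r$ contains a set $\cU$ of at least $2^{-r^k-1}\theta n^r$ sequences that induce the same dense $k$-graph $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the argument of Erd\H os \cite{Erdos}. Apply Jensen's inequality to one coordinate at a time. It shows that at least $\theta^{v^r}n^{rv}$ arrays $(z_{j,i})\in V^{[r]\times[v]}$ satisfy $(z_{1,i_1},\dots,z_{r,i_r})\in\cU$ for all $i_1,\dots,i_r$. Put $z_i=z_{\omega_i,i}$ and discard the $O(n^{v-1})$ sequences with a repeated vertex.

(2) Choose $u\in V^r$ uniformly and condition on distinct values in $d$ given positions. Count the $m$-sets of other positions that complete these values to an edge. The mean is at least $(\alpha-o(1))\binom{r-d}m$, and one entry affects the count by at most $r^{m-1}$. By McDiarmid's inequality, $u$ fails to induce a dense $k$-graph with probability at most $r^de^{-\Omega(r)}+O(r^2/n)\le\theta/2$. Now apply the pigeonhole principle.
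\end{proof}

Given $r$, there are finitely many $R$. So words chosen in terms of $R$ alone have bounded length, and the proportion of sequences that are their lifts is bounded away from $0$.

A \emph{window} of a word is an interval of $k$ positions. It is \emph{good} if its letters form an edge of $R$. A word of length at least $k$ is \emph{admissible} if it comes with disjoint intervals, called \emph{patches}, such that
\begin{itemize}
\item each patch has length at most $k+as-1$ and avoids the first $k$ and last $k$ positions;
\item every window that is not contained in a patch is good.
\end{itemize}
A patch contains at most $as$ windows. Hence, if an $\ell$-path runs along the word, its edges inside patches form a pattern. These will be the random edges.

Suppose that admissible words $\omega$ and $\omega'$ end with $f$ and begin with $f'$ respectively, where $f,f'$ are ordered edges. If all windows of $f\tau f'$ are good, then $\omega\tau\omega'$ is admissible. In particular, $\omega\omega'$ is admissible if $f=f'$. Having fixed an ordered edge $f_0$, we call an admissible word that begins and ends with $f_0$ a \emph{loop}. Let $c(\omega)\in\mathbb Z^r$ record how often each letter of $[r]$ occurs in $\omega$.

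\begin{lemma}\label{lm:words}
Let $R$ be dense and let $f_0$ be an ordered edge of $R$.
\begin{enumerate}
\item For any ordered edges $f,f'$ there is an admissible word $[f,f']$ that begins with $f$, ends with $f'$, and is a concatenation of ordered edges.
\item Every vector in $\mathbb Z^r$ equals $c(\tau)-c(\tau')$ for some loops $\tau,\tau'$. The lengths of loops take all values modulo $s$.
\item Add to $R$ a new letter $w$ and one edge containing it. Then some loop contains $w$ exactly once, and outside its patches.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call edges $e,e'$ adjacent if $|e\setminus e'|\le as+1$. We first show that this makes $E(R)$ connected. Every $d$-set lies in an edge, and edges sharing $d$ vertices are adjacent because $m\le as+1$. So it suffices, given $d$-sets $S,S'$ with $|S\cap S'|=d-1$, to find adjacent edges $e\supseteq S$ and $e'\supseteq S'$. If $as\ge m$, any choice works. In the exceptional case $\delta_1(R)\ge\frac7{16}\binom r2$, so the edges at any vertex cover more than $r/2$ vertices. We can then choose $e$ and $e'$ to intersect, which makes them adjacent.

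Call two ordered edges \emph{close} if they agree outside an interval of at most $as+1$ coordinates. Adjacent edges have close orderings. As $as+1\ge2$, transposing two consecutive entries also gives a close ordered edge. Hence there is a sequence $f=f_1,\dots,f_j=f'$ in which consecutive terms are close. If $g$ and $g'$ agree outside $\{i,\dots,i'\}$, then the only windows of $gg'$ that can fail to be good end at coordinates $i,\dots,i'-1$ of $g'$. For close $g,g'$ these fit into one patch. Thus $f_1f_1f_2f_2\cdots f_jf_j$ is admissible.

(2) The vectors $c(\tau)$ of loops are closed under addition, so their differences form a group $\Lambda$. For an ordered edge $f$, both $[f_0,f][f,f_0]$ and $[f_0,f]f[f,f_0]$ are loops, so $c(f)\in\Lambda$. Given a letter $j$, take an ordered edge $f=jv_2\cdots v_k$ and put $f'=v_2\cdots v_kj$. All windows of $fjf'$ are good, so $[f_0,f]\,j\,[f',f_0]$ is a loop. Its vector is $c(j)$ plus a sum of vectors of edges. Thus $c(j)\in\Lambda$, and $\Lambda=\mathbb Z^r$. The lengths of loops therefore generate $\mathbb Z/s\mathbb Z$. Being closed under addition, they cover it.

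(3) Let the new edge be $\{w,v_1,\dots,v_{k-1}\}$ and put $g=v_1\cdots v_{k-1}$. Choose words $y,y'$ of length $m$ such that $f=yv_1\cdots v_d$ and $f'=v_{k-d}\cdots v_{k-1}y'$ are ordered edges of $R$. In the word
\[
[f_0,f]\;y\,g\,w\,g\,y'\;[f',f_0],
\]
all windows are good except possibly $m-1$ consecutive ones inside $yg$ and $m-1$ consecutive ones inside $gy'$. Since $m-1\le as$, this is the required loop.
\end{proof}

We can now prove the connecting lemma. The set $Y$ in it serves as a reservoir.

\begin{lemma}\label{lm:conn}
Suppose $1/C\ll\xi\ll\zeta,\eta$. There is a set $Y\subseteq V$ of size at most $\zeta n$, chosen independently of $G$, with the following property. Fix $U\subseteq V$ with $|U\cap Y|\le\xi n$, and at most $\xi n$ pairs $(e_i,e_i')$ of disjoint ordered edges of $H_\eta$. In \textup{(B)}, assume that the number of pairs is bounded. Then a.a.s.\ there are disjoint sequences $Z_i$ in $Y\setminus U$ such that every $e_iZ_ie_i'$ is an $\ell$-path in $H\cup G$.
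\end{lemma}

\begin{proof}
Take $\xi\ll\beta'\ll\beta\ll1/r\ll\zeta,\eta$, and let $e,e'$ be disjoint ordered edges of $H_\eta$. Extending one vertex at a time in $H_\eta$, we find at least $(\eta/2)^{2k}n^r$ sequences $u\in V^r$ for which $eu_1\cdots u_k$ and $u_{k+1}\cdots u_{2k}e'$ are tight paths in $H$. Let $\cU$ and $R$ be given by Lemma~\ref{lm:lift}(2). Then $f=(1,\dots,k)$ and $f'=(k+1,\dots,2k)$ are edges of $R$. By Lemma~\ref{lm:words} with $f_0=f$, there is a loop $\tau$ such that the length $v$ of $\omega=\tau[f,f']$ satisfies $v+2k\equiv\ell\pmod s$.

If $Z$ is a lift of $\omega$ avoiding $e\cup e'$, then every window of $eZe'$ not contained in a patch is an edge of $H$. So these lifts form a $\beta$-family $\cC(e,e')$ such that $eZe'$ is an $\ell$-path in $H\cup G$ whenever $Z$ is present.

Put each vertex into $Y$ independently with probability $\zeta/2$. By McDiarmid's inequality, we can fix an outcome in which $|Y|\le\zeta n$ and every $\cC(e,e')$ has at least $2\beta'n^v$ members inside $Y$. For any $U'\subseteq Y$ of size at most $2\xi n/\beta$, the members inside $Y\setminus U'$ then form a $\beta'$-family.

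Choose the $Z_i$ one at a time, letting $U'$ consist of $U\cap Y$ and the vertices already chosen. In (A), Lemma~\ref{lm:random}(1) shows that a.a.s.\ all of the at most $2^nn^{2k}$ possible families have a present member. In (B), expose a separate round for each pair and apply \eqref{eq:lower}.
\end{proof}

Next we construct absorbers. Both paths of an absorber use random edges, and we have to ensure that all these edges together still form a pattern.

\begin{lemma}\label{lm:absorber}
There is $\beta>0$, depending only on $k,a,\alpha$, such that for every $s$-set $W\subseteq V$ there is a $\beta$-family $\cA(W)$ whose present members are $W$-absorbers in $H\cup G$ with ends in $H_\beta$.
\end{lemma}

\begin{proof}
Let $W=\{w_1,\dots,w_s\}$, let $r$ be large, and fix disjoint $(k-1)$-sets $S_1,\dots,S_s\subseteq[r]$. Consider the sequences $u\in V^r$ with $\{w_i\}\cup\{u_j:j\in S_i\}\in E(H)$ for all $i$. Since $\delta_1(H)=\Omega(n^{k-1})$, their proportion is bounded below independently of $r$. Let $\cU$ and $R$ be given by Lemma~\ref{lm:lift}(2), and fix an ordered edge $f_0$ of $R$.

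After adding the edges $S_i\cup\{w_i\}$, we concatenate $s$ loops from Lemma~\ref{lm:words}(3) to obtain a loop $\pi$ containing each $w_i$ once, outside its patches. By Lemma~\ref{lm:words}(2), $R$ has loops $\tau,\tau'$ with $c(\tau)=c(\tau')+c(\pi)$. For a large integer $j$, let $\sigma$ be the concatenation of the loops $[f_0,f]f^j[f,f_0]$ over all ordered edges $f$ of $R$, followed by one of $s$ fixed loops, chosen so that $|\tau\sigma|\equiv\ell\pmod s$. Put
\[
\omega=\tau\sigma,\qquad\omega'=\tau'\pi\sigma.
\]
Then $c(\omega)=c(\omega')$. Every letter of $[r]$ occurs at least $j$ times in each word, while the total length of the patches is bounded independently of $j$. So for large $j$ there is a letter-preserving bijection from the positions of $\omega$ to the positions of $\omega'$ not occupied by $W$ which
\begin{itemize}
\item matches the first $k$ positions of the two words, and also the last $k$;
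\item sends no position in a patch of $\omega$ into a patch of $\omega'$.
\end{itemize}
Indeed, match the ends first, then the positions in patches of $\omega$ greedily, and then the rest.

Let $Z$ be a lift of $\omega$ avoiding $W$. The bijection rearranges $Z$ and $W$ into a sequence $Z'$ with the same ends as $Z$. In both sequences, every window not contained in a patch is an edge of $H$. The patches of the two words occupy pairwise disjoint subsets of $Z$. Hence the edges of the $\ell$-paths $Z$ and $Z'$ inside their respective patches together form a pattern on the positions of $\omega$. If $Z$ is present for this pattern, it is a $W$-absorber.

There are $\Omega(n^{|\omega|})$ such lifts. Their ends are edges of $H$, and at most $2k!\,\beta n^{|\omega|}$ of them have an end outside $H_\beta$. For small $\beta$ the others form a $\beta$-family.
\end{proof}

These absorbers yield an absorbing path. In (B) only boundedly many of them are available, so most of the work there is done inside $H$.

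\begin{lemma}\label{lm:abs}
Let $\beta\le\alpha$ be as in Lemma~\ref{lm:absorber}, and suppose $1/C\ll\zeta\ll\nu$. Then a.a.s.\ $H\cup G$ contains an $\ell$-path $P_{abs}$ on at most $\nu n$ vertices, with ends in $H_\beta$, which is an $X$-absorber for every $X\subseteq V\setminus V(P_{abs})$ with $|X|\le\zeta n$ and $s\mid|X|$.
\end{lemma}

\begin{proof}
Take $\zeta\ll\mu\ll\xi\ll\nu,\beta$, and expose $G$ in two rounds $G_1,G_2$.

In (A), apply Lemma~\ref{lm:random}(2) to $G_1$ and the families $\cA(W)$. This gives at most $\mu n$ disjoint paths, covering at most $\xi n$ vertices, which include $\mu^2n$ absorbers for every $s$-set. Join them into one path using $G_2$ and Lemma~\ref{lm:conn}, with $\nu/2$ and $\beta$ in place of $\zeta$ and $\eta$. Given $X$, split it into $s$-sets and use a different absorber for each.

For the rest of the proof assume (B), so that $s=1$ and $H_\beta=H$.

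\smallskip\noindent\emph{Gadgets in $H$.}
Let $r$ be large in terms of $k$ and $\alpha$, and let $R$ be a dense $k$-graph on $[r]$. Then $\delta_{k-1}(R)\ge r/(k+1)\ge k-1$. We claim that the vectors $c(f)$, $f\in E(R)$, span $\mathbb Q^r$. Suppose that a weighting of $[r]$ sums to zero on every edge. Choose a $(k-1)$-set whose total weight $y$ has the largest absolute value. Each of its neighbors has weight $-y$, so $k-1$ of them have total weight $-(k-1)y$. As $k\ge3$, we get $y=0$. Thus all $(k-1)$-sets have weight zero, so the weighting is zero and the claim follows.

For each dense $R$, fix an edge $g=\{1,\dots,k-1,j\}$. By the claim, there are integers $N\ge1$ and $z_f$ with
\begin{equation}\label{eq:lattice}
\sum_{f\in E(R)}z_f\,c(f)=N\,c(j).
\end{equation}
We take the same $N$ for all $R$, and an integer $L$ with $L\ge N+|z_f|+2$ for all $R$ and $f$. Fix an ordering of each edge, and let $\omega_R$ be the concatenation of the words $f^L$, $f\in E(R)$.

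Let $Z$ be a sequence of distinct vertices labeled by the letters of $\omega_R$. Say that $Z$ \emph{$R$-accepts} a vertex $w\notin Z$ if
\begin{itemize}
\item any $k$ vertices of $Z$ whose labels form an edge of $R$ form an edge of $H$;
\item any $k-1$ vertices of $Z$ labeled $1,\dots,k-1$ form an edge of $H$ with $w$.
\end{itemize}
Such a $Z$ splits into tight paths $P_f$, $f\in E(R)$, each consisting of $L$ blocks of $k$ vertices. This splitting does not depend on $R$. The following two operations keep all $P_f$ tight in $H$ and preserve their ends.
\begin{itemize}
\item[(i)] \emph{Insert $N$ vertices that are $R$-accepted by $Z$.} Give them the label $j$. By \eqref{eq:lattice}, we can redistribute the vertices so that $P_f$ has $L+z_f$ blocks, its first and last blocks are unchanged, and the new vertices lie in inner blocks of $P_g$. No window contains two new vertices.
\item[(ii)] \emph{Exchange one $R$-accepted vertex for a vertex of $Z$.} Substitute it for the vertex labeled $j$ in the second block of $P_g$.
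\end{itemize}

A \emph{port} of a path $P$ is an ordered edge $e$ such that $eP$ and $Pe$ are tight paths in $H$. Given $w\in V$, apply Lemma~\ref{lm:lift}(2) to the sequences $u$ with $\{w,u_1,\dots,u_{k-1}\}\in E(H)$, obtaining $\cU$ and $R$. Let $\omega^*$ list each edge of $R$ once, with its fixed ordering. For some $\beta_1=\beta_1(k,\alpha)\le1/|\omega_R|$, the word $\omega_R\omega^*$ has at least $3\beta_1n^{|\omega_R|+|\omega^*|}$ lifts avoiding $w$. So at least $2\beta_1n^{|\omega_R|}$ lifts of $\omega_R$ extend to such a lift in at least $\beta_1n^{|\omega^*|}$ ways. Call these the \emph{gadgets for $w$}. Each of them $R$-accepts $w$, and each of its paths has at least $\beta_1n^k$ ports.

\smallskip\noindent\emph{A bounded family of absorbers.}
Put $K=2^{r^k}$ and $J=\lceil2NK/\mu\rceil$. Fix any $\delta>0$ and take $1/D\ll\delta,\mu$. Let $F^*$ be the disjoint union of $D$ copies of each pattern on at most $1/\beta$ vertices. As $a=1$, its edges form a bounded matching, so a.a.s.\ $G_1$ has a labeled copy of $F^*$. Choose one uniformly. By symmetry, conditional on its existence it is a uniformly random sequence of distinct vertices.

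For a given $w$, consider the $D$ pieces of this copy that correspond to the pattern of $\cA(\{w\})$. The number of them in $\cA(\{w\})$ dominates a binomial variable with parameters $D$ and $\beta/2$. So it is less than $J$ with probability at most $\delta\mu$. By Markov's inequality, with probability at least $1-\delta-o(1)$ we obtain a bounded family $\cB$ of disjoint tight paths in $H\cup G_1$ with ends in $H$, and a set $V_0$ of size at most $\mu n$, such that every vertex outside $V_0$ has $J$ absorbers in $\cB$.

\smallskip\noindent\emph{Building the path.}
The gadgets for $w$ that avoid $V_0\cup V(\cB)$ form a $\beta_1$-family with an edgeless pattern. Lemma~\ref{lm:random}(2) gives at most $\mu n$ disjoint gadgets avoiding $V_0\cup V(\cB)$, which include $\mu^2n$ gadgets for every $w\in V$.

Form a graph on the paths of these gadgets, joining two if they share at least $\beta_1^2n^k/5$ ports. It has no independent set of size $i=\lceil2/\beta_1\rceil$, since $i\beta_1-\binom i2\beta_1^2/5>1$. Partition this graph into as few paths as possible. Their first vertices are independent, so there are fewer than $i$ of them. Between any two consecutive gadget paths insert an unused common port. This can be done greedily, because only $O(\mu n)$ vertices are ever used. We obtain fewer than $i$ tight paths in $H$. Join them and the members of $\cB$ into one path $P_{abs}$, using $G_2$ and Lemma~\ref{lm:conn} as in (A).

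Now let $X$ be given. We use each gadget at most once and fewer than $\mu^2n/2$ gadgets in all, so every vertex always has $\mu^2n/2$ unused gadgets. While at least $J$ vertices of $X$ remain, averaging gives an unused sequence that is a gadget for at least $\mu J/2\ge NK$ of them. It $R$-accepts $N$ of them with the same $R$, and we insert these by (i). When fewer than $J$ vertices remain, exchange each by (ii). The released vertices lie outside $V_0$, so distinct members of $\cB$ absorb them. Since $\delta$ was arbitrary and $\zeta$ does not depend on it, the lemma follows.
\end{proof}

The values $\alpha_a$ arise from the following inequality.

\begin{lemma}\label{lm:ineq}
Let $m\ge1$, $\lambda>0$ and $0<x<1$ satisfy
\begin{equation}\label{eq:x}
1/x\ge1+\lambda(m-1)+\lambda^2(m-1)^2/m.
\end{equation}
Let $W_1,\dots,W_m$ be independent, identically distributed, nonnegative random variables with mean less than $x$, and let $W_*$ be their maximum. Then
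\[
\PP\Big(W_*+\lambda\Big(\sum_iW_i-W_*\Big)\ge1\Big)\le1-(1-x)^m.
\]
\end{lemma}

\begin{proof}
For $m=1$ this is Markov's inequality, so let $m\ge2$. Call the event $\cE$. Truncating the variables at $1$ does not change $\cE$. So we may write $W_i=\phi(U_i)$, where $\phi:[0,1]\to[0,1]$ is nonincreasing and the $U_i$ are independent and uniform on $[0,1]$. Let $\cE'$ be the event that some $U_i\le x$. It has probability $1-(1-x)^m$, so it suffices to show that $\PP(\cE\setminus\cE')\le\PP(\cE'\setminus\cE)$.

Put $h=1-\phi(x)$, which is positive since $\EE W_1<x$. Take independent variables $D,Z_1,\dots,Z_m$, where $D$ is distributed as $(1-W_1)/h$ given $U_1\le x$, and each $Z_i$ as $\lambda W_1/h$ given $U_1>x$. Then $0\le D\le1$. Write $\rho=\EE D$ and $\kappa=\lambda(m-1)x/(1-x)$. From
\[
x>\EE W_1=x(1-h\rho)+(1-x)h\,\EE Z_1/\lambda
\]
we get $(m-1)\EE Z_1\le\kappa\rho$.

Given that exactly one $U_i$ is at most $x$, the event $\cE$ fails with probability
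\[
\PP(Z_1+\dots+Z_{m-1}<D)\ge\EE(D-Z_1-\dots-Z_{m-1})\ge(1-\kappa)\rho.
\]
Hence $\PP(\cE'\setminus\cE)\ge mx(1-x)^{m-1}(1-\kappa)\rho$.

Now condition on all $U_i>x$, and identify $Z_i$ with $\lambda W_i/h$. Here $W_*\le1-h$, so $\cE$ implies that $\sum_{j\ne i}Z_j\ge1$ for every $i$. In that case
\[
\sum_i\sum_{j\ne i}Z_iZ_j\ge\sum_iZ_i\ge\frac m{m-1}.
\]
By Markov's inequality, this has probability at most $(m-1)^2(\EE Z_1)^2\le\kappa^2\rho$. Hence $\PP(\cE\setminus\cE')\le(1-x)^m\kappa^2\rho$. Finally, \eqref{eq:x} is equivalent to $(1-x)\kappa^2\le mx(1-\kappa)$.
\end{proof}

For the path cover we need the weak regularity lemma \cite{Chung}. The \emph{density} of disjoint sets $V_1,\dots,V_k$ is the proportion of their transversals that are edges. They are \emph{$\epsilon$-regular} if passing to subsets of relative sizes at least $\epsilon$ changes the density by at most $\epsilon$. The lemma states that for every $\epsilon>0$ there is $M_0$ such that every large $n$-vertex $k$-graph has a vertex partition $V_0,V_1,\dots,V_M$ with $1/\epsilon\le M\le M_0$, $|V_0|\le\epsilon n$ and $|V_1|=\dots=|V_M|$, in which all but at most $\epsilon M^k$ of the $k$-sets of \emph{clusters} $V_1,\dots,V_M$ are $\epsilon$-regular.

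\begin{lemma}\label{lm:cover}
Suppose $1/C\ll\xi\ll\eta\ll\zeta<1$. Then a.a.s.\ $H\cup G$ contains at most $\xi n$ disjoint $\ell$-paths with ends in $H_\eta$ that cover all but at most $\zeta n$ vertices. In \textup{(B)}, at most $C$ paths suffice.
\end{lemma}

\begin{proof}
Take $1/C\ll1/M_0\ll\epsilon\ll\xi$. In (A), let $a'=a$ and choose an integer $L$ with $1/C\ll1/L\ll1/M_0$. In (B), let $a'=0$ and $L=\lceil n/C\rceil$. Put
\[
q=q_{a'},\qquad x=1/q,\qquad q'=\min\{q,(t-1)s+k\},\qquad\lambda=\frac{q'-1}{k-1}\le2.
\]
In both settings $\gamma:=\alpha-1+(1-x)^m$ is positive. Moreover \eqref{eq:x} holds. This is trivial for $m=1$. For $m\ge2$ its right side is at most $6m-9+4/m\le6m-7$, so it follows from \eqref{eq:range}. In the exceptional case $q=4$, $\lambda=3/2$ and the right side is $29/8$.

\smallskip\noindent\emph{The path to be used.}
Let $T$ be the $\ell$-path on $[v]$ with $L(a'+t)+t$ edges, so $v=Lq+ts+\ell$. Make its first $t$ edges blue, the next $a'$ red, the next $t$ blue, and so on. Both ends are blue. Call the vertices $k+iq$, $0\le i\le L$, \emph{centers}. The edges containing a given center are exactly those of one group of $t$ blue edges. So each blue edge has one center, and the runs of red edges are separated by centers. In particular, the red edges form a pattern.

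Label the centers $1$ and the vertices in no blue edge $0$. Label the remaining vertices $2,\dots,k,2,\dots,k,\dots$ from left to right. Every blue edge then carries each of the labels $1,\dots,k$ once. Split $[Lq]$ into $L$ intervals of length $q$. In each of them exactly $q'$ vertices lie in blue edges, and one of these is a center. As $ts+\ell<2k$, label $j$ is used at most $b_jv+2k$ times, where
\[
b_0=1-q'/q,\qquad b_1=x,\qquad b_2=\dots=b_k=\lambda x,\qquad\sum_{j=0}^kb_j=1.
\]

\smallskip\noindent\emph{A fractional tiling.}
Apply the regularity lemma to $H_\eta$, and let $n_1$ be the size of a cluster. Let $\cI$ be the set of $\bi=(i_0,\dots,i_k)\in[M]^{k+1}$ such that $V_{i_1},\dots,V_{i_k}$ are distinct and $\epsilon$-regular with density at least $2\eta$. There is no condition on $i_0$. Let $H^*$ consist of the edges of $H_\eta$ that are transversals of such $k$-tuples of clusters. It misses at most $(3\eta+3\epsilon)n^k\le4\eta n^k$ edges of $H$. We claim that there are $y_\bi\ge0$, $\bi\in\cI$, with
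\begin{equation}\label{eq:LP}
\sum_{\bi}y_\bi\sum_{j:\,i_j=i}b_j\le1\quad\text{for all }i\in[M],\qquad\sum_\bi y_\bi\ge(1-\zeta/2)M.
\end{equation}

Suppose not. By linear programming duality there are weights $w_i\ge0$ with $\sum_iw_i<(1-\zeta/2)M$ and $\sum_jb_jw_{i_j}\ge1$ for all $\bi\in\cI$. Give each vertex $u$ the weight $w(u)$ of its cluster, with $w(u)=0$ on $V_0$. Let $B$ consist of $\lceil\zeta n/4\rceil$ vertices of least weight, and let $\theta$ be the largest weight in $B$. Since $|B|>|V_0|$, some cluster has weight at most $\theta$. Since $\theta(n-|B|)\le\sum_uw(u)<(1-\zeta/2)n$, we have $\theta<1$ and
\[
\sum_u(w(u)-\theta)^+\le\sum_uw(u)+|B|-\theta n<(1-\theta)n.
\]
Thus $W(u):=x(w(u)-\theta)^+/(1-\theta)$ has average less than $x$.

As $\eta\ll\zeta$, averaging gives a $d$-set $S\subseteq B$ that lies in at least $(\alpha-\gamma/2)\binom nm$ edges of $H^*$. Let $S\cup\{u_1,\dots,u_m\}$ be one of them, numbered so that $W(u_1)$ is largest. Choose $\bi\in\cI$ with $w_{i_0}\le\theta$, with $u_j\in V_{i_j}$ for $j\in[m]$, and with the vertices of $S$ in the remaining clusters. Then
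\[
1\le\sum_{j=0}^kb_jw_{i_j}\le\theta+\sum_{j=1}^mb_j(w(u_j)-\theta)^+,
\]
so $W(u_1)+\lambda\sum_{j\ge2}W(u_j)\ge1$. Hence the values of $W$ at $m$ independent uniform vertices satisfy the event of Lemma~\ref{lm:ineq} with probability at least $\alpha-\gamma/2-o(1)>1-(1-x)^m$. This contradiction proves \eqref{eq:LP}.

\smallskip\noindent\emph{The embedding.}
For each $\bi\in\cI$ we embed $\lfloor(1-2\epsilon)y_\bi n_1/v\rfloor$ copies of $T$, sending vertices labeled $j$ into $V_{i_j}$, blue edges into $H_\eta$ and red edges into $G$. All copies are to be disjoint. Summing the constraints in \eqref{eq:LP} gives $\sum y_\bi\le M$. So there are at most $n/v\le n/L$ copies, as required in both settings. They cover at least
\[
(1-2\epsilon)(1-\zeta/2)Mn_1-M^{k+1}v\ge(1-\zeta)n
\]
vertices, and use at most $(1-2\epsilon)n_1+2k(k+1)n/v\le(1-\epsilon)n_1$ vertices of each cluster.

It therefore suffices to find one copy for a given $\bi$ that avoids a given set $U$, where $U$ leaves at least $\epsilon n_1$ vertices of each cluster. By regularity, at least $\eta(\epsilon n_1)^k$ edges of $H_\eta$ are transversals of $V_{i_1}\setminus U,\dots,V_{i_k}\setminus U$.

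In (A), let $\cU$ consist of the $(k+1)$-tuples formed by a vertex of $V_{i_0}\setminus U$ and such an edge. By Lemma~\ref{lm:lift}(1), the lifts of the word of labels of $T$, with the red edges as pattern, form a $\beta'$-family with $1/C\ll\beta'$. By Lemma~\ref{lm:random}(1), a.a.s.\ there is a present member for all choices of $\bi$ and $U$.

In (B), $T$ is a blue tight path whose labels have period $k$. Shaving the $k$-partite $k$-graph of these transversals deletes at most $vn^{k-1}<\eta(\epsilon n_1)^k$ edges and leaves all positive codegrees at least $v$. Starting from any remaining edge, we embed $T$ greedily.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{few}}

Theorem~\ref{main} is setting (A) and Theorem~\ref{few} is setting (B). Fix $\alpha'<\alpha$ with $\alpha'>\alpha_a$ in (A) and $\alpha'>1/k$ in (B). Let $\beta$ be as in Lemma~\ref{lm:abs}, and take
\[
1/n\ll1/C\ll\xi\ll\eta\ll\zeta\ll\nu\ll\beta,\ \alpha-\alpha'.
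\]
After the deletion of at most $2\nu n$ vertices, $H$ still satisfies the degree condition with $\alpha'$ in place of $\alpha$. We expose $\Gnp$ in three rounds $G_1,G_2,G_3$, and apply the lemmas with $C/4$ in place of $C$.

\medskip\noindent\textit{Step 1. Build an absorbing path.}
By Lemma~\ref{lm:abs}, a.a.s.\ $H\cup G_1$ contains an $\ell$-path $P_{abs}$ on at most $\nu n$ vertices, with ends in $H_\beta$, that absorbs every set of at most $2\zeta n$ other vertices whose size is divisible by $s$.

\medskip\noindent\textit{Step 2. Choose a reservoir.}
Obtain $H'$ from $H$ by deleting the vertices of $P_{abs}$ outside its ends. In the restriction of $H_\beta$ to $V(H')$, every positive codegree is at least $(\beta-\nu)n$. So the ends of $P_{abs}$ lie in $H'_{\eta/2}$. Let $Y$ be given by Lemma~\ref{lm:conn} for $H'$, with $\eta/2$ and $2\xi$ in place of $\eta$ and $\xi$. Then $|Y|\le\zeta n$.

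\medskip\noindent\textit{Step 3. Cover almost all other vertices.}
Obtain $H''$ from $H$ by deleting $V(P_{abs})\cup Y$. Apply Lemma~\ref{lm:cover} to $H''$ and $G_2$. A.a.s.\ we obtain at most $\xi n$ disjoint $\ell$-paths, and boundedly many in (B), that cover all but at most $\zeta n$ vertices of $H''$. Their ends lie in $H''_\eta\subseteq H'_{\eta/2}$.

\medskip\noindent\textit{Step 4. Close the cycle.}
Arrange these paths and $P_{abs}$ cyclically, and pair the last end of each with the first end of the next. Let $U$ consist of the vertices of $H'$ on these paths, so that $|U\cap Y|\le2k$. By the choice of $Y$, a.a.s.\ all pairs can be joined in $H'\cup G_3$ through disjoint sequences in $Y\setminus U$. This gives an $\ell$-cycle $Q$ containing $P_{abs}$.

\medskip\noindent\textit{Step 5. Absorb the rest.}
The set $X=V(H)\setminus V(Q)$ has at most $2\zeta n$ vertices. Its size is divisible by $s$, because $n$ and $|V(Q)|$ are. Replacing $P_{abs}$ by an $\ell$-path on $V(P_{abs})\cup X$ with the same ends turns $Q$ into a Hamiltonian $\ell$-cycle of $H\cup\Gnp$. \qed

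\end{document}
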